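# Stein shrinkage beyond the Gaussian: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathi, Goldstein, Reinert and Saumard proved that James–Stein shrinkage remains efficient in high dimension for non-Gaussian noise, in particular for isotropic log-concave noise. Their proof uses an existence theorem for Stein kernels, Chen's bound for the Kannan–Lovász–Simonovits (KLS) problem, and Paouris's small-ball estimates. We give a short proof whose only non-elementary input is Prékopa's theorem that marginals of log-concave functions are log-concave. It also gives more: for isotropic log-concave noise, above an absolute dimension, the James–Stein estimator beats the observation at every value of the mean.

## 1. The theorem and what is new

### Notation

We observe $X=\theta+Y\in\mathbb R^d$, where $Y$ has mean zero and covariance $\Sigma$. Let $\tau$ be the trace of $\Sigma$ and $\kappa$ its largest eigenvalue. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and put
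$$Q=|X|^2,\qquad m=\mathbb EQ=\tau+|\theta|^2,\qquad J=\mathbb E\,Q^{-1},\qquad K=\|Q^{-1}\|_2 .$$
By Jensen's inequality, $1/m\le J\le K$. The letter $C$ denotes absolute constants.

Let $g(x)=x/|x|^2$. For $\lambda\ge0$, the shrinkage estimator, its risk and Stein's risk estimate are
$$S_\lambda=X-\lambda g(X),\qquad R_\lambda=\mathbb E|S_\lambda-\theta|^2,\qquad \mathrm{SURE}_\lambda=\tau+\frac{\lambda^2}{Q}-2\lambda\langle\Sigma,\nabla g(X)\rangle .$$
The risk of $X$ itself is $R_0=\tau$. The failure of the Gaussian integration by parts formula is measured by
$$D=\mathbb E\big[\langle Y,g(X)\rangle-\langle\Sigma,\nabla g(X)\rangle\big],\qquad B_\lambda=\lambda|D| .$$

A random vector is *log-concave* if it has a log-concave density, and *isotropic* if it has mean zero and covariance $\mathrm{Id}$. The *Poincaré constant* $C_P$ is the least constant such that $\operatorname{Var}f(Y)\le C_P\,\mathbb E|\nabla f(Y)|^2$ for all smooth $f$. A *Stein kernel* is a square-integrable random matrix $T$ such that $\mathbb E\langle Y,f(X)\rangle=\mathbb E\langle T,\nabla f(X)\rangle$ for all vector fields $f$ in the Sobolev space $W^{1,2}$ of the law of $X$. Taking $f=g$ shows that our $B_\lambda$ equals the $B_\lambda$ of [1], which is defined through $T$.

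### The known result

The main result of [1], the efficiency of shrinkage away from the Gaussian, is spread over several statements. We collect them here.

**Theorem A** (Fathi, Goldstein, Reinert and Saumard [1]).

**I. Log-concave noise** ([1, Corollaries 3.2 and 4.2]). For every $A>0$ there is $d_0(A)$ such that $R_{d-2}<R_0$ whenever $d\ge d_0(A)$, $Y$ is isotropic and log-concave, and $|\theta|^2\le Ad$.

Moreover, take $\Sigma=(\sigma^2/d)\,\mathrm{Id}$ and $\lambda=(d-2)\sigma^2/d$. For every $b>0$, the estimator attains Pinsker's Gaussian minimax value:
$$\limsup_{d\to\infty}\ \sup_{Y\text{ log-concave},\ |\theta|\le b}R_\lambda\le\frac{\sigma^2b^2}{\sigma^2+b^2}.$$

**II. General noise** ([1, Theorems 3.2 and 3.3, Corollary 4.1]). If $K<\infty$, then $|\mathbb E\,\mathrm{SURE}_\lambda-R_\lambda|\le2B_\lambda$ and
$$R_\lambda\le\tau-\lambda\big(2(\tau-2\kappa)-\lambda\big)J+2B_\lambda. \tag{1}$$
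If there is a Stein kernel $T$, then
$$B_\lambda\le\lambda K\Big(\sqrt{\operatorname{Var}\operatorname{tr}T}+2\sqrt{\mathbb E\|T-\Sigma\|_{HS}^2}\Big). \tag{2}$$
Now let $d\to\infty$ with $\lambda=O(d)$, and assume one of the following:

- (a) $C_P=o(\sqrt d)$ and $\mathbb E|X|^{-6}=O(d^{-3})$;
- (b) $K=O(1/d)$, and both $\operatorname{Var}\operatorname{tr}T$ and $\mathbb E\|T-\Sigma\|_{HS}^2$ are $o(d^2)$.

Then $B_\lambda=o(d)$, and $R_\lambda\le R_0+o(d)$ for $0\le\lambda\le2(\tau-2\kappa)$. If also $m=O(d)$, $d=O(\tau-2\kappa)$, and $\lambda/(2(\tau-2\kappa))$ stays in a compact subset of $(0,1)$, then $R_\lambda<R_0$ for all large $d$.

In [1, Theorem 3.2] the last ratio is only said to stay away from $0$. It must also stay away from $1$, as in [1, Theorem 3.3], since $R_{2(d-2)}=R_0$ for standard Gaussian noise. Theorem 3.3 and Corollary 3.2 of [1] further assume that $g$ lies in the Sobolev closure of $C_c^\infty$. We do not need that assumption.

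### Previous proofs

The depth of Theorem A lies in Part I and case II(a). In [1], case II(a) rests on the construction of Stein kernels by Courtade, Fathi and Pananjady [2]. Part I is deduced from II(a) using two substantial results:

- Chen's bound $C_P\le d^{o(1)}$ [3], proved by stochastic localization;
- the negative-moment estimates of Paouris [4] and Adamczak et al. [5].

I know of no other published proof. Chen's bound can now be replaced by the KLS theorem $C_P\le C$, presented by Bizeul, Klartag and Lehec [6] using a criterion of Song and Zhang. This does not make the argument elementary.

We reduce the problem to the concentration of $|Y|$, the *thin-shell* property, first proved by Klartag [7]. Its optimal order is due to Klartag and Lehec [8]. The sharp constant was obtained by Chen and Klartag [9] through the Monge–Ampère equation. The most elementary earlier argument I know is Fresen's [10], which uses Lévy's concentration inequality, nets, Fourier inversion and a quantitative comparison of radial profiles. We use none of these results. Lemma 3 proves the concentration we need in half a page.

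### What is new

The main contribution is a complete elementary proof of Theorem A. It yields the following stronger statements.

**Theorem 1.** For every $\varepsilon>0$ there is $r(\varepsilon)$ with the following property. If $Y$ is centered and log-concave with $\tau/\kappa\ge r(\varepsilon)$, then for **all** $\theta\in\mathbb R^d$ and $\lambda\ge0$ we have $J\le C/m$ and
$$\big|R_\lambda-\tau+\lambda(2\tau-\lambda)J\big|\le\varepsilon\lambda\tau J,\qquad \big|\mathbb E\,\mathrm{SURE}_\lambda-R_\lambda\big|\le\varepsilon\lambda\tau J .$$
In particular, $S_\lambda$ is strictly better than $X$ at every $\theta$ if $0<\lambda<(2-\varepsilon)\tau$. It is strictly worse at every $\theta$ if $\lambda>(2+\varepsilon)\tau$.

**Theorem 2.** If $K$ and $C_P$ are finite, then
$$|D|\le4\eta+\sqrt\eta,\qquad\text{where }\eta=K\sqrt{C_P\,\tau}.$$

Theorem 1 removes both isotropy and the restriction $|\theta|^2\le Ad$. Theorem 2 needs only a fourth inverse moment of $|X|$. When $\tau=O(d)$, it relaxes $C_P=o(\sqrt d)$ to $C_P=o(d)$.

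Beyond basic probability and convexity, we use one result.

**Prékopa's theorem** [11]. If $H(x,y)\ge0$ is log-concave on $\mathbb R^p\times\mathbb R^q$ and integrable in $y$ for each $x$, then $x\mapsto\int H(x,y)\,dy$ is log-concave. In particular, surjective affine images of log-concave vectors are log-concave.

## 2. The risk identity and Theorem 2

The guiding idea is Stein's original one [12] (see also [13]): in high dimension, $\langle Y,X\rangle$ is close to the constant $\tau$. We estimate the difference directly instead of integrating by parts.

Assume $K<\infty$ and put
$$\Delta=\mathbb E\,\frac{\langle Y,X\rangle-\tau}{Q}.$$
Expanding $|Y-\lambda g(X)|^2$ gives
$$R_\lambda=\tau-\lambda(2\tau-\lambda)J-2\lambda\Delta=\mathbb E\,\mathrm{SURE}_\lambda-2\lambda D. \tag{3}$$
Since $\nabla g(X)=\mathrm{Id}/Q-2XX^{\mathsf T}/Q^2$, we also have
$$0\le D-\Delta=2\,\mathbb E\frac{\langle\Sigma X,X\rangle}{Q^2}\le2\kappa J. \tag{4}$$

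**Proof of Theorem 2.** Write $\theta=|\theta|u$ with $|u|=1$, and decompose $Y=\xi u+Y_\perp$ with $Y_\perp$ orthogonal to $u$. Then
$$\langle Y,X\rangle-\tau=\big(|Y_\perp|^2-\mathbb E|Y_\perp|^2\big)+\xi\langle u,X\rangle-\mathbb E\xi^2 .$$
Divide by $Q$ and take expectations. The last term contributes a number in $[-\kappa J,0]$, whose sum with $D-\Delta$ has modulus at most $2\kappa J$ by (4). Apply Cauchy–Schwarz to the other two terms, using $|\langle u,X\rangle|\le\sqrt Q$. This gives
$$|D|\le K\sqrt{\operatorname{Var}|Y_\perp|^2}+\sqrt{\kappa J}+2\kappa J .$$
The Poincaré inequality gives $\operatorname{Var}|Y_\perp|^2\le4C_P\tau$. Applied to linear functions, it gives $\kappa\le C_P$. Since also $\kappa\le\tau$ and $J\le K$, we get $\kappa J\le\eta$. Hence $|D|\le2\eta+\sqrt\eta+2\eta$. ∎

## 3. Three lemmas on log-concave vectors

In this section $Y$ is centered and log-concave, and $W=|Y|^2/\tau$.

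The first lemma is classical (see [14, Section 5]) and concerns only dimensions $1$ and $9$. We include a proof for completeness.

**Lemma 1.**

(i) For each $p\ge1$ there is $c_p$ such that $\|\xi\|_p\le c_p\|\xi\|_2$ for every centered log-concave real random variable $\xi$. Consequently $\|W\|_p\le c_{2p}^2$.

(ii) If $Z$ is isotropic and log-concave in $\mathbb R^9$, then $\mathbb E|a+Z|^{-8}\le C$ for all $a\in\mathbb R^9$.

*Proof.* (i) Assume $\|\xi\|_2=1$. The function $t\mapsto\mathbb P(\xi>t)$ is log-concave by Prékopa's theorem. By Chebyshev's inequality, it is at least $3/4$ at $t=-2$ and at most $1/4$ at $t=2$. It is therefore at most $3^{-(t-2)/4}$ for $t\ge2$. The same holds for $-\xi$, which bounds all moments. Finally, $\|W\|_p\le\tau^{-1}\sum_i\|Y_i\|_{2p}^2\le c_{2p}^2$.

(ii) Since $|x|^{-8}$ is locally integrable in $\mathbb R^9$, it suffices to bound the density $f$ of $Z$ by an absolute constant.

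Let $c=1/(4c_3^3)$, let $u$ be a unit vector, and put $\xi=\langle u,Z\rangle$. From $1\le\mathbb E|\xi|\,\mathbb E|\xi|^3$ we get $\mathbb E\xi_+=\frac12\mathbb E|\xi|\ge2c$. Also $\mathbb E\xi_+\le c+\mathbb P(\xi>c)^{1/2}$. Thus $\mathbb P(\langle u,Z\rangle>c)\ge c^2$.

Fix $z$ with $|z|\le c$. The convex set $\{f>f(z)\}$ does not contain $z$. By separation, there is a unit vector $u$ such that $f\le f(z)$ on $\{x:\langle u,x\rangle>c\}$. Integrating $f$ over this half-space gives $c^2\le\sqrt{f(z)}\int\sqrt f$. On the other hand, for every $y$, log-concavity gives
$$\sqrt{f(y)}\int\sqrt{f(x)}\,dx\le\int f\Big(\frac{x+y}2\Big)dx=2^9 .$$
Hence $c^4f(y)\le2^{18}f(z)$. Integrating over $|z|\le c$ yields $f(y)\le C$. ∎

The next lemma replaces the small-ball theorems by Jensen's inequality. A reduction to marginals of fixed dimension also appears in [15, Lemma 3.2].

**Lemma 2.** If $\tau\ge9\kappa$, then $K\le C/m$ for every $\theta$.

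*Proof.* Rotate so that $\Sigma=\operatorname{diag}(\sigma_i^2)$. Choose a random set $I$ of nine indices, independent of $X$, with $\mathbb P(i\in I)=9\sigma_i^2/\tau$.

In the isotropic case, take $I$ uniformly at random. In general, use systematic sampling. Partition $[0,9)$ into consecutive half-open intervals of lengths $9\sigma_i^2/\tau\le1$. Select the nine intervals that contain $U,U+1,\dots,U+8$, where $U$ is uniform on $[0,1)$.

The average over $I$ of $Q_I=\sum_{i\in I}X_i^2/\sigma_i^2$ is $9Q/\tau$. For fixed $I$, the vector $(Y_i/\sigma_i)_{i\in I}$ is isotropic and log-concave in $\mathbb R^9$. Jensen's inequality and Lemma 1(ii) therefore give
$$\mathbb E\,(9Q/\tau)^{-4}\le\mathbb E\,Q_I^{-4}\le C .$$
Since $|\theta|^2\le2Q+2|Y|^2$, we have $m/Q\le2+(1+2W)\tau/Q$. Thus
$$mK\le2+\|1+2W\|_4\,\|\tau/Q\|_4\le C. \qquad ∎$$

The last lemma follows Klartag's plan [7]: random projections are nearly radial, and radial log-concave laws have concentrated norm. Our simplification is to pass to the limit first. The projection then becomes exactly radial, and no error terms need to be estimated.

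Step 1 below is the second-moment argument for random projections of Diaconis and Freedman [16], in the form that uses Hoeffding's device of two independent copies (see [17]). The moment inequality in Step 2 is classical (see [18]).

**Lemma 3.** $\|W-1\|_4\to0$ as $\tau/\kappa\to\infty$, uniformly over all centered log-concave $Y$ in all dimensions.

*Proof.* Take any sequence $Y_n\in\mathbb R^{d_n}$ of such vectors, scaled so that $\tau_n=1$ and $\kappa_n\to0$. By Lemma 1(i), $W_n=|Y_n|^2$ is bounded in every $L^p$. So every subsequence has a further subsequence along which $W_n$ converges in law, with all its moments, to some $W_\infty$ of mean $1$. We work along this subsequence. It suffices to show that $s=\sqrt{1+W_\infty}$ is constant.

Fix $k\ge1$. Let $N$ be a standard Gaussian vector in $\mathbb R^k$, independent of $W_\infty$, and let $\varphi$ be its density.

*Step 1: the vector $sN$ is log-concave.* Its density is $F(x)=\mathbb E\,\varphi(x-\sqrt{W_\infty}\,N)$.

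Let $Y_n'$ be an independent copy of $Y_n$. Let $G_n$ be a $k\times d_n$ matrix of independent standard Gaussians, independent of $(Y_n,Y_n')$. By Prékopa's theorem, for every value of $G_n$ the function
$$F_n(x)=\mathbb E\big[\varphi(x-G_nY_n)\,\big|\,G_n\big]$$
is log-concave.

Given $(Y_n,Y_n')$, the pair $(G_nY_n,G_nY_n')$ is a centered Gaussian vector. Its covariance has diagonal blocks $|Y_n|^2\,\mathrm{Id}$ and $|Y_n'|^2\,\mathrm{Id}$, and off-diagonal blocks $\langle Y_n,Y_n'\rangle\,\mathrm{Id}$. Moreover,
$$\mathbb E\langle Y_n,Y_n'\rangle^2=\operatorname{tr}\Sigma_n^2\le\kappa_n\to0 .$$
So the pair converges in law to two independent copies of $\sqrt{W_\infty}\,N$. Since $\varphi$ is bounded and continuous,
$$\mathbb EF_n(x)\to F(x),\qquad \mathbb EF_n(x)^2=\mathbb E\big[\varphi(x-G_nY_n)\,\varphi(x-G_nY_n')\big]\to F(x)^2 .$$
Thus $F_n(x)\to F(x)$ in probability for each $x$. The inequality $F_n(tx+(1-t)y)\ge F_n(x)^tF_n(y)^{1-t}$ involves only three points, so it passes to the limit. Hence $F$ is log-concave.

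*Step 2: this forces $\operatorname{Var}s\le(\mathbb Es)^2/k$.* Write $F(x)=h(|x|)$, where
$$h(r)=(2\pi)^{-k/2}\,\mathbb E\big[s^{-k}e^{-r^2/(2s^2)}\big].$$
The function $h$ is positive and smooth, and it tends to $0$ at infinity. By Step 1 it is log-concave. So it decays at least exponentially, and $\psi=-h'/h$ is nondecreasing.

The variable $\rho=s|N|$ has density proportional to $r^{k-1}h(r)$ on $(0,\infty)$. Integration by parts gives
$$\mathbb E[\rho\,\psi(\rho)]=k,\qquad \mathbb E[\rho^2\psi(\rho)]=(k+1)\,\mathbb E\rho .$$
Put $a=\mathbb E\rho^2/\mathbb E\rho$, so that $\mathbb E[\rho(\rho-a)]=0$. By monotonicity of $\psi$,
$$0\le\mathbb E\big[\rho\,(\rho-a)\,(\psi(\rho)-\psi(a))\big]=(k+1)\,\mathbb E\rho-ka .$$
That is, $\mathbb E\rho^2\le(1+1/k)(\mathbb E\rho)^2$. Now $\mathbb E\rho^2=k\,\mathbb Es^2$ and $(\mathbb E\rho)^2\le k\,(\mathbb Es)^2$. Hence $\mathbb Es^2\le(1+1/k)(\mathbb Es)^2$.

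The law of $s$ does not depend on $k$. Letting $k\to\infty$ gives $\operatorname{Var}s=0$. ∎

## 4. Proof of Theorem 1

Assume $\tau\ge9\kappa$, so that $J\le K\le C/m$ by Lemma 2. The variables $V=|Y|^2-\tau$ and $L=\langle\theta,Y\rangle$ have mean zero, and
$$\langle Y,X\rangle-\tau=V+L,\qquad Q-m=V+2L .$$
We may therefore subtract a constant from $1/Q$:
$$\Delta=\mathbb E\Big[(V+L)\Big(\frac1Q-\frac1m\Big)\Big]=-\frac1m\,\mathbb E\,\frac{(V+L)(V+2L)}{Q}.$$
We have $\|V\|_4=\tau\|W-1\|_4$, and Lemma 1(i) gives $\|L\|_4^2\le C\kappa|\theta|^2$. By Hölder's inequality,
$$|\Delta|\le\frac{CK}{m}\Big(\tau^2\|W-1\|_4^2+\kappa|\theta|^2\Big)\le C\Big(\|W-1\|_4^2+\frac\kappa\tau\Big)\tau J .$$
The last step uses $\tau\le m$, $|\theta|^2\le m$ and $K\le C/m\le CJ$. By (4), $|D|$ satisfies a bound of the same form.

By Lemma 3, both $|\Delta|$ and $|D|$ are at most $\varepsilon\tau J/2$ once $\tau/\kappa$ exceeds a number depending only on $\varepsilon$. Substituting into (3) proves the theorem. ∎

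## 5. Deduction of Theorem A

**Part I.** For isotropic noise, $\tau=\tau/\kappa=d$. Take $\varepsilon=1$ in Theorem 1. For $d\ge\max(3,r(1))$ we get $R_{d-2}<R_0$ at every $\theta$. Thus $d_0$ can be chosen independently of $A$.

In Pinsker's scaling, $\tau=\sigma^2$, $\tau/\kappa=d$ and $\lambda=(1-2/d)\tau$. Let $0<\varepsilon<1$, $d\ge\max(3,r(\varepsilon))$ and $|\theta|\le b$. Theorem 1 and $J\ge1/m$ give
$$R_\lambda\le\tau-(1-\varepsilon)\lambda\tau J\le\sigma^2-(1-\varepsilon)\Big(1-\frac2d\Big)\frac{\sigma^4}{\sigma^2+b^2}.$$
Let $d\to\infty$ and then $\varepsilon\to0$.

**Part II.** The bound on the bias of SURE and inequality (1) follow at once from (3) and (4).

Under (a), we have $K\le(\mathbb E|X|^{-6})^{1/3}=O(1/d)$ and $\tau\le d\kappa\le dC_P$. So $\eta=O(C_P/\sqrt d)\to0$, and $D\to0$ by Theorem 2.

If a Stein kernel is given, linear test functions show that $\mathbb ET=\Sigma$. The test function $g$ gives
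$$D=\mathbb E\frac{\operatorname{tr}T-\tau}{Q}-2\,\mathbb E\frac{\langle(T-\Sigma)X,X\rangle}{Q^2}.$$
Cauchy–Schwarz now yields (2), so $D\to0$ under (b). This one step is the same as in [1].

In both cases $B_\lambda=\lambda|D|=o(d)$. For $\lambda=2t(\tau-2\kappa)$ with $0\le t\le1$, inequality (1) and $J\ge1/m$ give
$$R_\lambda\le R_0-4t(1-t)\frac{(\tau-2\kappa)^2}{m}+o(d).$$
The subtracted term is nonnegative. Under the final hypotheses of Part II it is at least a positive multiple of $d$. This completes the proof of Theorem A. ∎

**Scope.** Lemma 3 uses compactness, so it gives no numerical value for $r(\varepsilon)$. The threshold in [1] is also unspecified, although the proof there is effective in principle. We have not treated the separate results of [1] on uniformly bounded kernels, model-specific zero-bias estimates, or soft thresholding.
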